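\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sign}{sign}

\title{How fast does query by committee learn?}
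\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Query by committee asks for the label of an input only when $2k$ classifiers, drawn at random among those consistent with the earlier labels, split evenly on it. In 1992 Seung, Opper and Sompolinsky used the replica method to predict the learning curve of this algorithm for halfspaces in $\R^d$ with isotropic inputs. We prove their prediction. When the number of labels $n$ is proportional to $d$, the generalization error and the log-volume of the version space converge to deterministic limits, given by the unique solution of a Volterra equation. When $d$ and $n/d$ both diverge, at any relative speed, the error is $\exp(-(I_k+o(1))\,n/d)$ for an explicit constant $I_k$.

This determines the label complexity of the algorithm with its leading constant. A committee of two gains about $0.754$ bits per label, and uses about $1.33$ times the number of labels that every algorithm needs. The ratio tends to one as the committee grows.
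\end{abstract}

\tableofcontents

\section{Introduction}

A learner who chooses which examples to label can need far fewer labels than one who receives them at random. One of the oldest rules for making this choice is \emph{query by committee} (QBC), introduced by Seung, Opper and Sompolinsky~\cite{SOS}. The learner draws a few hypotheses from the \emph{version space}, the set of hypotheses that agree with all labels seen so far, and pays for a label only where they disagree.

The central example in~\cite{SOS} is a halfspace through the origin of $\R^d$. A replica calculation there gives the whole learning curve in the limit $n/d\to\alpha$. It predicts that the information gained per label tends to a positive constant, and that the error decays exponentially in $\alpha$ with this constant as its rate. Freund, Seung, Shamir and Tishby~\cite{FSST} proved that the decay is indeed exponential for a committee of two. Their argument bounds the gain from below for every possible version space, and so it identifies neither the curve nor the rate. To our knowledge, both have remained unproved.

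The difficulty is adaptivity. For independent examples, formulas of this kind are proved by deleting one example, or by interpolating between two models. In QBC the law of each input depends on all earlier data, so changing one example changes every later one.

In this paper we prove the prediction for every committee size. We also show that the predicted rate holds outside the regime in which it was derived: it is correct for every $n\gg d$, however large $n$ is. Both results hold for the original protocol of~\cite{SOS} and for the variant studied in~\cite{FSST}. The proofs only move forward in time, and never delete an example.

\section{Settings}
\label{sec:settings}

Fix an integer $k\ge1$ and let $d\ge 2k+1$. Let $\gamma=N(0,I_d)$. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $h(p)=-p\log p-(1-p)\log(1-p)$. Logarithms are natural.

The target is $\theta\sim\gamma$. Inputs have law $\gamma$, and the label of $x$ is $\sign\ip{x}{\theta}$. Only directions matter, so uniform distributions on the sphere give the same model. The generalization error of $v\neq0$ is
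\[
\err(v)=\gamma\big(x:\sign\ip{x}{v}\neq\sign\ip{x}{\theta}\big)=\frac{\angle(v,\theta)}{\pi}.
\]
Let $\cF_n$ be generated by the first $n$ labeled examples $(x_j,y_j)_{j\le n}$, and put
\[
V_n=\{v\in\R^d: y_j\ip{x_j}{v}>0\ \text{for all } j\le n\},\qquad
\mu_n=\gamma(\,\cdot\mid V_n),\qquad H_n=-\log\gamma(V_n).
\]
Thus $V_n$ is the version space and $H_n$ is the information gained so far. Let $p_n(x)=\mu_n(v:\ip{x}{v}>0)$. We consider two estimators: a fresh sample $\hat\theta_n\sim\mu_n$, and the mean $m_n$ of $\mu_n$.

\paragraph{The algorithm.} A \emph{committee} consists of $2k$ independent samples from $\mu_n$. Let $\cS$ be the set of inputs on which exactly $k$ of its members are positive. The learner draws inputs from $\gamma$ until one falls in $\cS$, calls it $x_{n+1}$, and asks for its label. In the \emph{held} protocol, one committee is kept until it accepts an input~\cite{SOS}. In the \emph{redrawn} protocol, every candidate meets a new committee~\cite{FSST}.

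Put
\[
w(p)=\big(4p(1-p)\big)^k,\qquad b_k=4^{-k}\binom{2k}{k},\qquad Z_n=\int w(p_n)\,\rd\gamma .
\]
Averaging over the committee gives $\P(x\in\cS)=b_kw(p_n(x))$ and $\E\gamma(\cS)=b_kZ_n$. Given $\cF_n$, the next query is independent of $\theta$. Its density $\Pi_n$ with respect to $\gamma$ is
\begin{equation}\label{eq:Pi}
\Pi_n^{\rm red}(x)=\frac{w(p_n(x))}{Z_n}
\qquad\text{or}\qquad
\Pi_n^{\rm held}(x)=\E\Big[\frac{\one\{x\in\cS\}}{\gamma(\cS)}\Big],
\end{equation}
where the expectation is again over the committee. In both cases $\mu_n$ is the law of $\theta$ given $\cF_n$. Both protocols commute with rotations, so our results also hold for every fixed target $\theta\ne0$.

\section{Main results}
\label{sec:main}

Define
\[
W(t)=w(\Phi(t)),\qquad \psi(t)=\frac{\varphi(t)^2}{\Phi(t)(1-\Phi(t))}.
\]
For $0\le q\le Q<1$, let $\xi\sim N(0,q)$ and $\xi'\sim N(0,Q-q)$ be independent, and set
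\[
\langle f\rangle_{q,Q}=
\frac{\E\Big[W\big(\frac{\xi}{\sqrt{1-q}}\big)\,f\big(\frac{\xi+\xi'}{\sqrt{1-Q}}\big)\Big]}
{\E\,W\big(\frac{\xi}{\sqrt{1-q}}\big)},
\qquad
J(q,Q)=\langle h\circ\Phi\rangle_{q,Q},\qquad
\rho(q,Q)=\langle\psi\rangle_{q,Q}.
\]

\subsection{The learning curve}

The limit is described by the Volterra equation
\begin{equation}\label{eq:volterra}
q(\alpha)=\int_0^\alpha\rho\big(q(\beta),q(\alpha)\big)\,\rd\beta ,\qquad \alpha\ge0 .
\end{equation}

\begin{theorem}\label{thm:curve}
Equation~\eqref{eq:volterra} has exactly one continuous nondecreasing solution $q:[0,\infty)\to[0,1)$, and $q(\alpha)\to1$ as $\alpha\to\infty$. Under either protocol, if $d\to\infty$ and $n/d\to\alpha\in(0,\infty)$, then in probability
\begin{gather*}
\frac{|m_n|^2}{d}\to q(\alpha),\qquad
\err(\hat\theta_n)\to\frac{\arccos q(\alpha)}{\pi},\qquad
\err(m_n)\to\frac{\arccos\sqrt{q(\alpha)}}{\pi},\\
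\frac{H_n}{d}\to S(\alpha):=\int_0^\alpha J\big(q(\beta),q(\beta)\big)\,\rd\beta .
\end{gather*}
\end{theorem}

The limit of the log-volume also has the form in which the replica method produces it.

\begin{proposition}\label{prop:replica}
For every $\alpha\ge0$,
\begin{equation}\label{eq:replica}
-S(\alpha)=\frac{q(\alpha)}2+\frac12\log\big(1-q(\alpha)\big)-\int_0^\alpha J\big(q(\beta),q(\alpha)\big)\,\rd\beta .
\end{equation}
\end{proposition}

Equation~\eqref{eq:volterra} says that the right side of~\eqref{eq:replica} is stationary in $q(\alpha)$ when the earlier values $q(\beta)$ are held fixed; see Lemma~\ref{lem:functions}. Together, \eqref{eq:volterra} and~\eqref{eq:replica} are the prediction of~\cite{SOS}, in our notation.

\paragraph{Meaning of the two overlaps.} The number $q(\alpha)$ is the cosine of the angle between two typical members of the version space. A query is selected at one overlap $q$, but it remains a constraint at every later overlap $Q$. The function $J(q,Q)$ is the entropy that its label would have for an observer who had reached overlap $Q$ without it. In particular $J(q,q)$ is the gain at the moment of the query.

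\subsection{The rate of decay}

As $q\to1$, the gain $J(q,q)$ tends to
\[
I_k=\frac{\int_\R W(t)\,h(\Phi(t))\,\rd t}{\int_\R W(t)\,\rd t}\in(0,\log2).
\]

\begin{theorem}\label{thm:rate}
Under either protocol, if $d\to\infty$ and $n/d\to\infty$, then in probability
\[
\frac{H_n}{n}\to I_k,\qquad
-\frac dn\log\err(\hat\theta_n)\to I_k,\qquad
-\frac dn\log\err(m_n)\to I_k .
\]
\end{theorem}

No upper bound on $n$ in terms of $d$ is assumed. Equivalently, for each $\eta>0$ there is a $K$ such that, whenever $d\ge K$ and $n\ge Kd$, all three quantities are within $\eta$ of $I_k$ with probability at least $1-\eta$.

\begin{corollary}\label{cor:labels}
Let $d\to\infty$ and $\eps\to0$ at any relative speed, and let $n=\lfloor c\,d\log(1/\eps)\rfloor$ with $c>0$ fixed. Then $\P(\err(\hat\theta_n)\le\eps)$ tends to $1$ if $c>1/I_k$, and to $0$ if $c<1/I_k$. If $c<1/\log2$, the probability of reaching error $\eps$ tends to $0$ for every algorithm that asks for $n$ labels.
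\end{corollary}

The last sentence is the familiar counting bound~\cite{KMT}. We include it for comparison.

\subsection{Comparisons}

Numerical quadrature gives the following values.
\begin{center}
\begin{tabular}{c|ccc}
committee size $2k$ & $I_k$ & bits per label & labels used, relative to the counting bound\\
\hline
$2$ & $0.523$ & $0.754$ & $1.33$\\
$4$ & $0.592$ & $0.854$ & $1.17$\\
$6$ & $0.621$ & $0.896$ & $1.12$
\end{tabular}
\end{center}
As $k\to\infty$, the probability measure with density $W/\int W$ concentrates at $0$, so $I_k\to\log2$. Large committees therefore come arbitrarily close to the counting bound.

For $k=1$, the result of~\cite{FSST} is a lower bound of about $0.672$ bits on the expected gain of each query. They convert it into an error bound through a VC estimate, which loses a further constant factor in the exponent. Theorem~\ref{thm:rate} gives the exact average gain, and shows that nothing is lost in passing from gain to error.

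\section{Related work and discussion}

\paragraph{Active learning of halfspaces.} Several algorithms reach error $\eps$ on isotropic inputs with $d\log(1/\eps)$ labels, up to constant or logarithmic factors~\cite{DKM,BBZ,BalcanLong}. QBC itself can be implemented by sampling the version space with a random walk~\cite{GNT}. The calculation of~\cite{SOS} was extended to tree committee machines in~\cite{Sollich}, and the replica method was applied to pool-based selection in~\cite{CSZ}. Recent high-dimensional analyses concern iterated empirical risk minimization~\cite{CuiLu} and margin-based schedules for online learners~\cite{CMM}. In QBC, by contrast, the selection rule is recomputed from the full posterior after every label.

\paragraph{Version spaces of independent examples.} Shcherbina and Tirozzi~\cite{ST} and Talagrand~\cite{Tal} proved Gardner's formula for the volume cut out by independent random halfspaces. Chen and El Alaoui~\cite{CE} carried their method over to labeled data with a signal. From these works we take the use of a Gaussian reference measure, under which convex constraints give a strongly log-concave law with concentrated overlaps. The passive learning curve~\cite{OH} was proved in~\cite{BKMMZ}. All of these results require independent inputs.

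\paragraph{Other tools.} Adding one observation at a time, with a Gaussian approximation for each, is the approach of Reeves and Pfister~\cite{RP} to random linear estimation. Adding a Gaussian side channel so as to obtain a closed Hamilton--Jacobi equation is an idea of Mourrat~\cite{Mourrat}. Our equation differs from the usual ones in that it is coupled to its own boundary value, and that we derive it along each realization of the data.

\paragraph{What is not covered.} We treat noiseless labels and isotropic inputs. Theorem~\ref{thm:rate} gives the exponent of the error but not its prefactor, and it does not give the exact exponent in a fixed dimension.

\section{Proof ideas and roadmap}

\subsection{One query}
The measure $\mu_n$ is strongly log-concave. Most of its one-dimensional marginals are therefore close to Gaussian, and the expected gain of the next query is close to $J(q_n,q_n)$, where $q_n=|m_n|^2/d$. This gives the evolution of $H_n$ in terms of $q_n$, but not the evolution of $q_n$. The required facts are collected in Appendix~\ref{app:prelim}.

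\subsection{An observer with side information}
To close the system, we introduce an observer who also sees $s\theta+\sqrt s\,G$, with $G$ standard Gaussian. The learner does not use this observation. Let $Q(\alpha,s)$ be the overlap that the observer attains. We compute the mutual information between the labels and the side channel in two ways, label by label and as an integral over $s$. The result is the transport equation
\[
\partial_\alpha Q=\frac{\rho\big(Q(\alpha,0),Q\big)}{1-Q}\,\partial_sQ,\qquad Q(0,s)=\frac{s}{1+s}.
\]
Log-concavity makes $Q$ Lipschitz, so no shocks form. The characteristic ending at $(\alpha,0)$ yields~\eqref{eq:volterra}. Every subsequential limit of the random process solves this equation, so uniqueness also gives concentration. See Appendix~\ref{app:curve}.

\subsection{Long runs}
When $n\gg d$ the version space is a very narrow cone, and the Gaussian weight no longer controls its shape. We use a dichotomy instead. If no direction carries a fixed fraction of the variance of the cone, the thin-shell theorem shows that the gain is close to $I_k$. If some direction does, the next query reduces the expected variance by a constant factor. The volume shrinks only about as fast as $2^{-n}$, so the second case occurs just $O(n/d)$ times. Finally, a side channel with large $s$ shows that the error cannot lag behind the volume. See Appendix~\ref{app:rate}.

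\appendix

\section{Preliminaries}
\label{app:prelim}

We use the following known results.

\begin{itemize}
\item[(T1)] \cite{BL} Suppose $\nu$ has density $e^{-U}$ on a convex set, with $U(v)-a|v|^2/2$ convex and $a>0$. Then $\Var_\nu f\le a^{-1}\int|\nabla f|^2\,\rd\nu$. In particular $\|\Cov\nu\|_{\rm op}\le1/a$.

\item[(T2)] \cite[Theorem 1.1, with $\alpha=1$]{GM} If $X$ is centered and log-concave, with $\E|X|^2=1$ and $\|\Cov X\|_{\rm op}=\lambda$, then $\Var|X|\le C\lambda^{1/3}$ for a universal $C$.

\item[(T3)] \cite{GSV,PP,Eldan} Let $\theta$ be log-concave, let $G\sim\gamma$ be independent of it, and put $Y_s=s\theta+\sqrt sG$ and $\Sigma_s=\Cov(\theta\mid Y_s)$. Then the mutual information satisfies $\frac{\rd}{\rd s}I(\theta;Y_s)=\frac12\E\Tr\Sigma_s$, and $\frac{\rd}{\rd s}\E\Tr\Sigma_s=-\E\Tr\Sigma_s^2$.

\item[(T4)] \cite[Lemma 5.5]{LV} A log-concave density on $\R$ with variance $1$ is bounded by $1$.
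\end{itemize}

Two elementary remarks will be used often. First, $V_n$ is a cone. Hence under $\mu_n$ the radius $|v|$ is independent of the direction and has its usual $\chi_d$ law, so that
\begin{equation}\label{eq:radius}
\E_{\mu_n}|v|^2=d,\qquad \Var_{\mu_n}|v|^2=2d .
\end{equation}
Second, $\Pi_n^{\rm red}(x)=\P(x\in\cS)/\E\gamma(\cS)$, so that
\begin{equation}\label{eq:TV}
\int\big|\Pi_n^{\rm held}-\Pi_n^{\rm red}\big|\,\rd\gamma\le\E\Big|\frac{\gamma(\cS)}{\E\gamma(\cS)}-1\Big| .
\end{equation}

\subsection{Random marginals}

The next lemma is a standard form of the principle of~\cite{Sudakov,DF}.

\begin{lemma}\label{lem:clt}
Let $X$ be as in {\rm(T2)}, let $X'$ be an independent copy, and let $g$ be a standard Gaussian vector. Then
\[
\delta:=\E\big||X|^2-1\big|+\E|\ip{X}{X'}|\le C\lambda^{1/6},
\qquad
\E_g\sup_t\big|\P_X(\ip{g}{X}\le t)-\Phi(t)\big|\le C\lambda^{1/24}.
\]
\end{lemma}

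\begin{proof}
We have $\E(|X|-1)^2=2(1-\E|X|)\le2\Var|X|$ and $\E\ip{X}{X'}^2=\Tr(\Cov X)^2\le\lambda$. The first bound follows from (T2) and Cauchy--Schwarz. Put $\chi_g(t)=\E_Xe^{it\ip{g}{X}}$. Since $e^{-y}$ is $1$-Lipschitz on $[0,\infty)$,
\[
\E_g\big|\chi_g(t)-e^{-t^2/2}\big|^2
=\E e^{-t^2|X-X'|^2/2}-2e^{-t^2/2}\,\E e^{-t^2|X|^2/2}+e^{-t^2}\le2\delta t^2 .
\]
Esseen's smoothing inequality with cutoff $L$ bounds the expected supremum by $C(L\sqrt\delta+1/L)$. Take $L=\delta^{-1/4}$.
\end{proof}

\subsection{The functions $J$ and $\rho$}

\begin{lemma}\label{lem:functions}
On $\{0\le q\le Q<1\}$, the functions $J$ and $\rho$ are locally Lipschitz, $0<\rho\le2/\pi$, and
\[
\partial_QJ(q,Q)=-\frac{\rho(q,Q)}{2(1-Q)} .
\]
Moreover $\rho(q,Q)$ is nonincreasing in $Q$.
\end{lemma}

\begin{proof}
The functions $W$, $h\circ\Phi$ and $\psi$ are bounded, with bounded first and second derivatives. By Gaussian interpolation, the expectations defining $\langle\cdot\rangle_{q,Q}$ are Lipschitz functions of the covariance matrix of the two arguments. That matrix is smooth in $(q,Q)$ and the denominator is positive. This proves the first claim.

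The function $P(Q,y)=\Phi(y/\sqrt{1-Q})$ satisfies $(\partial_Q+\frac12\partial_y^2)P=0$. Since $h''(p)=-1/(p(1-p))$,
\[
\Big(\partial_Q+\frac12\partial_y^2\Big)h(P)=\frac12h''(P)(\partial_yP)^2=-\frac{\psi(y/\sqrt{1-Q})}{2(1-Q)} .
\]
Averaging over $\xi'$, and then over $\xi$, gives the formula for $\partial_QJ$.

Let $\mathcal A=\varphi/(1-\Phi)$, so that $\psi(t)=\mathcal A(t)\mathcal A(-t)$. The function $M(t)=\mathcal A(t)-t$ is the mean excess of a standard normal over $t$, and it is decreasing. As $(\log\psi)'(t)=M(t)-M(-t)$, the even function $\psi$ decreases on $[0,\infty)$ from $\psi(0)=2/\pi$.

Now write $\rho(q,Q)=\E\psi((\zeta+\xi')/\sqrt{1-Q})$, where $\zeta$ has the law of $\xi$ tilted by $W(\cdot/\sqrt{1-q})$. The variable $\zeta+\xi'$ is symmetric and log-concave. Adding independent noise to it can therefore only decrease the probability of a symmetric interval. So for each $a>0$, the probability $\P(|\zeta+\xi'|\le a\sqrt{1-Q})$ is nonincreasing in $Q$. Since $\psi$ is a mixture of indicators of symmetric intervals, the last claim follows.
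\end{proof}

\subsection{The side channel}

Let $G\sim\gamma$ be independent of everything else. For $s\ge0$ put $Y_s=s\theta+\sqrt sG$ and $\cG_n=\sigma(\cF_n,Y_s)$. The law $\mu_{n,s}$ of $\theta$ given $\cG_n$ has density proportional to
\[
\one_{V_n}(v)\exp\big(\ip{Y_s}{v}-(1+s)|v|^2/2\big).
\]
Let $m_{n,s}$ and $\Sigma_{n,s}$ be its mean and covariance, and let $p_{n,s}(x)=\mu_{n,s}(\ip{x}{v}>0)$. By (T1), $\|\Sigma_{n,s}\|_{\rm op}\le1/(1+s)$. Define
\begin{gather*}
Q_n(s)=\frac1d\,\E\big[|m_{n,s}|^2\mid\cF_n\big],\qquad q_n=Q_n(0),\\
\ell_n(s)=-\log\mu_{n,s}(V_{n+1}),\qquad L_n(s)=\sum_{j<n}\ell_j(s)=-\log\mu_{0,s}(V_n).
\end{gather*}
Note that $L_n(0)=H_n$. Note also that $\E[\Tr\Sigma_{n,s}\mid\cF_n]=d(1-Q_n(s))$, by~\eqref{eq:radius}.

\begin{lemma}\label{lem:channel}
For all $n$ and $s$ the following hold.
\begin{enumerate}
\item[(i)] $\E e^{H_n}\le2^n$. In particular $\P(H_n>n+d)\le e^{-d}$.
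\item[(ii)] $\E[\ell_n(s)\mid\cG_n]=\int h(p_{n,s})\,\Pi_n\,\rd\gamma$ and $\E[\ell_n(s)^2\mid\cG_n]\le2$.
\item[(iii)] $H_n-\E[L_n(s)\mid\cF_n]=\frac d2\int_0^s\big(Q_n(s')-\frac{s'}{1+s'}\big)\,\rd s'$.
\item[(iv)] If $s>0$, then $H_n\le L_n(s)+\frac d2\log(1+s)+\frac{|Y_s|^2}{2s(1+s)}$.
\item[(v)] $Q_n$ is nondecreasing and $1$-Lipschitz, and $1-Q_n(s)\ge e^{-2H_n/d}/(1+s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\cG_n$, the query has density $\Pi_n$. Given also $x_{n+1}$, the label is $+1$ with probability $p=p_{n,s}(x_{n+1})$, and $\ell_n(s)$ equals $-\log p$ or $-\log(1-p)$ accordingly. This gives (ii). For $s=0$ it also gives $\E[e^{H_{n+1}-H_n}\mid\cF_n]\le2$, which is (i).

Let $s>0$, and let $f_n$ be the density of $Y_s$ given $\cF_n$. Thus $f_0$ is the density of $N(0,s(1+s)I_d)$. By Bayes' formula,
\begin{equation}\label{eq:bayes}
\log\frac{f_n(Y_s)}{f_0(Y_s)}=\log\frac{\mu_{0,s}(V_n)}{\gamma(V_n)}=H_n-L_n(s).
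\end{equation}
Since $f_n\le(2\pi s)^{-d/2}$, this proves (iv).

Let $\mathcal I$ be the mutual information of $\theta$ and $Y_s$ under $\P(\cdot\mid\cF_n)$. The differential entropy of $f_n$ is $\mathcal I+\frac d2\log(2\pi es)$. By~\eqref{eq:radius}, $\E[|Y_s|^2\mid\cF_n]=s(1+s)d$. Hence the conditional expectation of~\eqref{eq:bayes} given $\cF_n$ is $\frac d2\log(1+s)-\mathcal I$. By (T3), $\mathcal I=\frac d2\int_0^s(1-Q_n)$, and (iii) follows. This expectation is a relative entropy, so also $\mathcal I\le\frac d2\log(1+s)$.

By (T3), $Q_n'(s)=\E[\Tr\Sigma_{n,s}^2\mid\cF_n]/d\in[0,1]$. By~\eqref{eq:radius}, the differential entropy of $\mu_n$ is $\frac d2\log(2\pi e)-H_n$. Subtracting $\mathcal I$ gives the average entropy of $\mu_{n,s}$. This is at most $\frac d2\log(2\pi e(1-Q_n(s)))$, by the Gaussian maximum entropy bound and Jensen's inequality. The last claim of (v) follows, including at $s=0$, where $\mathcal I=0$.
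\end{proof}

\section{The learning curve: proof of Theorem~\ref{thm:curve} and Proposition~\ref{prop:replica}}
\label{app:curve}

\subsection{Adding one query}

\begin{lemma}\label{lem:onestep}
Fix $B>0$ and $s\ge0$. There are numbers $\eps_d\to0$ such that, for all $n$, on the event $\{H_n\le Bd\}$,
\[
\E\Big[\,\big|\E[\ell_n(s)\mid\cG_n]-J(q_n,Q_n(s))\big|\ \Big|\ \cF_n\Big]\le\eps_d .
\]
\end{lemma}

\begin{proof}
The left side depends only on the cone $V_n$. It suffices to show that it tends to $0$ along any deterministic sequence of cones with $d\to\infty$ and $\gamma(V_n)\ge e^{-Bd}$. We condition on $\cF_n$ throughout. Passing to a subsequence, assume $q_n\to q$ and $Q_n(s)\to Q$. By Lemma~\ref{lem:channel}(v), $q\le Q<1$.

We claim that, in probability over $Y_s$,
\begin{equation}\label{eq:overlaps}
\frac{|m_{n,s}|^2}{d}\to Q,\qquad\frac{\ip{m_n}{m_{n,s}}}{d}\to q,\qquad\frac{\Tr\Sigma_{n,s}}{d}\to1-Q .
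\end{equation}
By (T1) and tensorization, $Y_s$ satisfies a Poincar\'e inequality with constant $s^2+s$. The Jacobian of $m_{n,s}$ as a function of $Y_s$ is $\Sigma_{n,s}$. Hence
\[
\Var|m_{n,s}|^2\le\frac{4(s^2+s)}{(1+s)^2}\,\E|m_{n,s}|^2\le4d .
\]
Next, $\ip{m_n}{m_{n,s}}$ has mean $dq_n$ and variance at most $\Var\ip{m_n}{\theta}\le d$. Finally, $\Tr\Sigma_{n,s}+|m_{n,s}|^2=\E[|\theta|^2\mid\cG_n]$ has mean $d$ and variance at most $2d$. This proves~\eqref{eq:overlaps}.

Let $x\sim\gamma$. Apply Lemma~\ref{lem:clt} to the centered and normalized versions of $\mu_n$ and $\mu_{n,s}$. For these $\lambda=O(1/d)$ with probability tending to one. We obtain, in probability,
\[
p_n(x)-\Phi\Big(\frac{\ip{x}{m_n}}{\sqrt{d(1-q)}}\Big)\to0,\qquad
p_{n,s}(x)-\Phi\Big(\frac{\ip{x}{m_{n,s}}}{\sqrt{d(1-Q)}}\Big)\to0 .
\]
Given $Y_s$, the pair $(\ip{x}{m_n},\ip{x}{m_{n,s}})/\sqrt d$ is centered Gaussian. By~\eqref{eq:overlaps}, its covariance tends to that of $(\xi,\xi+\xi')$. The functions $w$ and $h$ are bounded and continuous, so
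\[
\int h(p_{n,s})\,\Pi^{\rm red}_n\,\rd\gamma=\frac{\int w(p_n)h(p_{n,s})\,\rd\gamma}{\int w(p_n)\,\rd\gamma}\to J(q,Q)
\]
in probability and in $L^1$. With Lemma~\ref{lem:channel}(ii), this treats the redrawn protocol.

For the held protocol, (T1) shows that the inner product of two committee members has variance at most $2d$. With~\eqref{eq:radius}, the Gram matrix of the committee, divided by $d$, tends in probability to $(1-q)I+q\one\one^{\mathsf T}$. This matrix is nonsingular, and $\gamma(\cS)$ is a continuous function of the normalized Gram matrix near it. So $\gamma(\cS)$ tends in probability to a positive constant, and the right side of~\eqref{eq:TV} tends to $0$.
\end{proof}

\subsection{Passing to the limit}

Put $\cR_n(s)=L_n(s)-\sum_{j<n}J(q_j,Q_j(s))$. For an integer $A$, put $\cR^*(s)=\max_{n\le Ad}|\cR_n(s)|$. We claim that
\begin{equation}\label{eq:R}
\E\,\cR^*(s)^2=o(d^2).
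\end{equation}
Indeed, the martingale $\sum_{j<n}(\ell_j(s)-\E[\ell_j(s)\mid\cG_j])$ contributes $O(d)$, by Lemma~\ref{lem:channel}(ii) and Doob's inequality. The remainder is at most
\[
\sum_{j<Ad}\big|\E[\ell_j(s)\mid\cG_j]-J(q_j,Q_j(s))\big|\le Ad\log2 .
\]
This sum has mean $o(d)$, by Lemma~\ref{lem:channel}(i) and Lemma~\ref{lem:onestep} with $B=A+1$. Its second moment is thus $o(d^2)$, which proves~\eqref{eq:R}.

The numbers $J(q_j,Q_j(s))$ with $j<n$ are $\cF_n$-measurable. So Lemma~\ref{lem:channel}(iii) reads
\begin{equation}\label{eq:discrete}
\frac d2\int_0^s\Big(Q_n(s')-\frac{s'}{1+s'}\Big)\rd s'
=\sum_{j<n}\big[J(q_j,q_j)-J(q_j,Q_j(s))\big]+\cR_n(0)-\E[\cR_n(s)\mid\cF_n].
\end{equation}
Apply Doob's inequality to the martingale $\E[\cR^*(s)\mid\cF_n]$. It shows that the last two terms are $o(d)$ in $L^2$, uniformly over $n\le Ad$.

Place all dimensions on one probability space. Any sequence of dimensions has a subsequence along which, almost surely, for all integers $A$ and rational $s$, these two terms are uniformly $o(d)$ and $H_{Ad}\le(A+1)d$ eventually. Fix such an outcome, and put $Q^d(\alpha,s)=Q_{\lfloor\alpha d\rfloor}(s)$.

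The functions $Q^d$ are $1$-Lipschitz in $s$. For rational $s_1<s_2$, subtract~\eqref{eq:discrete} at $s_1$ from~\eqref{eq:discrete} at $s_2$, and use $0\le J\le\log 2$. This gives
\[
|Q^d(\alpha,s_1)-Q^d(\alpha',s_1)|\le 2(s_2-s_1)+\frac{2|\alpha-\alpha'|}{s_2-s_1}+o(1),
\]
locally uniformly in $\alpha,\alpha'$. The family is thus asymptotically equicontinuous. Along a further subsequence, it converges locally uniformly to a continuous function $Q$ on $[0,\infty)^2$.

Put $q(\alpha)=Q(\alpha,0)$. The function $Q$ is nondecreasing and $1$-Lipschitz in $s$, and it satisfies
\begin{gather}
1-Q(\alpha,s)\ge\frac{e^{-2(\alpha+2)}}{1+s},\label{eq:away}\\
\frac12\int_0^s\Big(Q(\alpha,s')-\frac{s'}{1+s'}\Big)\rd s'
=\int_0^\alpha\big[J(q(\beta),q(\beta))-J(q(\beta),Q(\beta,s))\big]\,\rd\beta .\label{eq:limit}
\end{gather}
Moreover, $H_{\lfloor\alpha d\rfloor}/d\to S(\alpha)=\int_0^\alpha J(q(\beta),q(\beta))\,\rd\beta$ locally uniformly, because $\cR_n(0)=o(d)$.

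\subsection{Characteristics}

For $\alpha'<\alpha$ and $s_1<s_2$, equation~\eqref{eq:limit} gives
\[
\frac12\int_{s_1}^{s_2}\big[Q(\alpha,s)-Q(\alpha',s)\big]\,\rd s
=\int_{\alpha'}^\alpha\big[J(q(\beta),Q(\beta,s_1))-J(q(\beta),Q(\beta,s_2))\big]\,\rd\beta .
\]
By Lemma~\ref{lem:functions} and~\eqref{eq:away}, the right side lies between $0$ and $C(\alpha-\alpha')(s_2-s_1)$, with $C$ locally bounded. Letting $s_2\downarrow s_1$, we see that $Q$ is nondecreasing and locally Lipschitz in $\alpha$ as well. Dividing by both increments, we get
\[
\partial_\alpha Q=a\,\partial_sQ\quad\text{almost everywhere},\qquad
a(\alpha,s)=\frac{\rho(q(\alpha),Q(\alpha,s))}{1-Q(\alpha,s)} .
\]
The coefficient $a$ is locally Lipschitz, and $0\le a\le e^{2(\alpha+2)}(1+s)$.

Fix $\alpha>0$. For $s_0\ge0$, solve
\[
\dot s(\beta)=-a(\beta,s(\beta)),\qquad s(\alpha)=s_0,
\]
backwards in time. The solution exists on $[0,\alpha]$ and stays above $s_0$. The map $(\beta,s_0)\mapsto(\beta,s(\beta))$ is locally bi-Lipschitz. By Fubini's theorem, for almost every $s_0$ the function $Q$ is differentiable and satisfies the equation at almost every point of the curve. So $Q$ is constant along almost every such curve, and by continuity along all of them.

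Take $s_0=0$ and write $q_*=q(\alpha)$. Then $Q=q_*$ along the curve. Since $Q(0,s)=s/(1+s)$ by~\eqref{eq:limit}, we obtain
\[
\frac{q_*}{1-q_*}=s(0)=\int_0^\alpha\frac{\rho(q(\beta),q_*)}{1-q_*}\,\rd\beta .
\]
This is~\eqref{eq:volterra}. In particular, a continuous nondecreasing solution exists.

Next let $F(\beta,s)=\frac12\int_0^sQ(\beta,s')\,\rd s'-S(\beta)$. By~\eqref{eq:limit}, $F$ is continuously differentiable, with $\partial_sF=Q/2$ and $\partial_\beta F=-J(q(\beta),Q)$. Also $F(0,s)=\frac12(s-\log(1+s))$. Integrating along the same curve gives
\[
-S(\alpha)=F(\alpha,0)=\frac12\big(s(0)-\log(1+s(0))\big)-\frac{q_*s(0)}2-\int_0^\alpha J(q(\beta),q_*)\,\rd\beta .
\]
Substituting $s(0)=q_*/(1-q_*)$ gives~\eqref{eq:replica}.

\subsection{Uniqueness and conclusion}

Let $q$ and $\tilde q$ be continuous nondecreasing solutions of~\eqref{eq:volterra} with values in $[0,1)$. Fix $A$ and $\alpha\le A$, and suppose for instance that $q(\alpha)\ge\tilde q(\alpha)$. By Lemma~\ref{lem:functions}, $\rho(\tilde q(\beta),\tilde q(\alpha))\ge\rho(\tilde q(\beta),q(\alpha))$ for $\beta\le\alpha$. Therefore
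\[
|q(\alpha)-\tilde q(\alpha)|\le\int_0^\alpha\big[\rho(q(\beta),q(\alpha))-\rho(\tilde q(\beta),q(\alpha))\big]\,\rd\beta
\le C_A\int_0^\alpha|q-\tilde q| .
\]
Gr\"onwall's inequality gives $q=\tilde q$.

Since $\rho>0$, we have $q(\alpha)>0$ for $\alpha>0$. If $q$ stayed away from $1$, then $\rho$ would be bounded below on its range, and~\eqref{eq:volterra} would force linear growth. So $q(\alpha)\to1$.

All subsequential limits above thus have the same $q$. It follows that $q_n\to q(\alpha)$ and $H_n/d\to S(\alpha)$ in probability when $n/d\to\alpha$.

Given $\cF_n$, the vectors $\theta$ and $\hat\theta_n$ are independent with law $\mu_n$. Both $\ip{\theta}{\hat\theta_n}$ and $\ip{\theta}{m_n}$ have conditional mean $dq_n$, and conditional variance at most $2d$ by (T1). With~\eqref{eq:radius}, this gives the limits of the two errors. \qed

\section{The rate of decay: proof of Theorem~\ref{thm:rate} and Corollary~\ref{cor:labels}}
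\label{app:rate}

\subsection{Geometry of a cone}

In this subsection and the next, we fix a version space $V=V_n$ with $n\ge1$ and drop the index $n$. Let $v\sim\mu$, and write $v=R\omega$ with $R=|v|$. Recall that $R$ and $\omega$ are independent. The mean of $\mu$ lies in the open cone $V$. Hence so does $e=\E\omega/|\E\omega|$.

Decompose $v=re+X$ with $X\perp e$. Then $X$ is centered and log-concave. Put
\[
\sigma^2=\E|X|^2,\qquad\tau=\frac{\sigma}{\sqrt d},\qquad\lambda=\|\Cov X\|_{\rm op},\qquad D=1-|\E\omega|^2 .
\]
By independence, $\tau^2=\E[1-\ip{\omega}{e}^2]\le1$. If $\omega'$ is an independent copy of $\omega$, then
\begin{equation}\label{eq:D}
\E|\omega-\omega'|^2=2D,\qquad\E|\omega-e|^2\le2D .
\end{equation}
Since $\E R\le\sqrt d$, we also have $D\le1-q_n$.

\begin{lemma}\label{lem:cone}
\begin{enumerate}
\item[(i)] $\P(r<0)\le2\tau^2$ and $\tau^2\le D\le10\tau^2$.
\item[(ii)] $Z\le5\tau$.
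\item[(iii)] For every unit vector $e'$ and every $\eps>0$, $\P(|\omega-e'|\le\eps)\le\eps^{d-1}e^{H}$. Consequently $\log(1/D)\le3+2H/(d-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $e\in V$, we have $V+te\subset V$ for $t\ge0$. So given $X$, the variable $r$ is a standard normal conditioned on a half-line $(b,\infty)$, where possibly $b=-\infty$. Given also $r<0$, it is conditioned on $(b,0)$, and its second moment is at most $1$. The event $\{r<0\}$ depends only on $\omega$. Thus
\[
d\,\P(r<0)=\E[R^2;\,r<0]\le\P(r<0)+\sigma^2 ,
\]
which gives the first bound. Next, $D=\tau^2+\Var\ip{\omega}{e}$, and
\[
\Var\ip{\omega}{e}\le\E(1-\ip{\omega}{e})^2\le\tau^2+4\P(r<0)\le9\tau^2 .
\]

(ii) We have
\[
Z\le4\int p(1-p)\,\rd\gamma=\frac2\pi\,\E\angle(\omega,\omega')\le\E|\omega-\omega'|\le\sqrt{20}\,\tau .
\]

(iii) A spherical cap of chordal radius $\eps$ has normalized area at most $\eps^{d-1}$. This gives the first claim. By~\eqref{eq:D}, the cap of radius $2\sqrt D$ about $e$ has probability at least $1/2$. This gives the second.
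\end{proof}

\subsection{Round and elongated cones}

Let $\delta\in(0,1)$. We call $V$ \emph{$\delta$-elongated} if $\lambda>\delta\sigma^2$. We call it \emph{$\delta$-round} if $\lambda\le\delta\sigma^2$ and $\tau\le\delta$. Since $\lambda\ge\sigma^2/d$, a $\delta$-round cone has $d\ge1/\delta$.

Write an input as $x=\tau ue+g$, with $u\in\R$ and $g\perp e$. Under $\gamma$, the vector $g$ is standard Gaussian in $e^\perp$, and $u$ is independent of it with density $\tau\varphi(\tau u)$. In these coordinates,
\begin{equation}\label{eq:coords}
p(u,g)=\mu\Big(\frac{ur}{\sqrt d}+\frac{\ip{g}{X}}{\sigma}>0\Big).
\end{equation}

\begin{lemma}\label{lem:round}
There is $c_0=c_0(k)>0$ with the following property. For every $\eta>0$ there is $\delta>0$ such that every $\delta$-round cone satisfies, under either protocol,
\[
\Big|\int h(p)\,\Pi\,\rd\gamma-I_k\Big|\le\eta,
\qquad
\int_E\Pi\,\rd\gamma\le\frac{\gamma(E)}{c_0\tau}+\eta\quad\text{for all Borel sets }E .
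\]
\end{lemma}

\begin{proof}
Consider any sequence of $\delta$-round cones with $\delta\to0$. Then $d\to\infty$ and $\tau\to0$. By~\eqref{eq:D} and Lemma~\ref{lem:cone}(i), $r/\sqrt d\to1$ in probability. Apply Lemma~\ref{lem:clt} to $X/\sigma$. By~\eqref{eq:coords}, for each fixed $u$ we get $p(u,g)\to\Phi(u)$ in probability over $g$.

We next control large $u$. Lemma~\ref{lem:cone}(i) and Markov's inequality give
\[
\P\big(\ip{\omega}{e}<\tfrac12\big)\le2\tau^2+\tfrac43\tau^2\le4\tau^2 .
\]
If $\ip{\omega}{e}\ge\frac12$ and $\ip{x}{\omega}$ does not have the sign of $u$, then $|\ip{g}{\omega}|\ge\tau|u|/2$. Since $\E\ip{g}{\omega}^2=\tau^2$, we obtain
\[
\E_g\,w(p(u,g))\le4\,\E_g\min(p,1-p)\le16\tau^2+\frac{16}{u^2} .
\]
The integral of the right side against $e^{-\tau^2u^2/2}$ over $|u|>L$ is at most $C(\tau+1/L)$. Hence, for $f=1$ and for $f=h$,
\begin{equation}\label{eq:flat}
\frac{\sqrt{2\pi}}{\tau}\int w(p)f(p)\,\rd\gamma
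=\int e^{-\tau^2u^2/2}\,\E_g[w(p)f(p)]\,\rd u\ \to\ \int W(u)f(\Phi(u))\,\rd u .
\end{equation}
So $\int h(p)\Pi^{\rm red}\rd\gamma\to I_k$. Moreover $\Pi^{\rm red}\le1/Z\le1/(c_0\tau)$ eventually, with $c_0=\frac13\int W$.

For the held protocol, let $(r^i,X^i)_{i\le2k}$ be the committee. Given the committee and $u$, the vector
\[
\big(ur^i/\sqrt d+\ip{g}{X^i}/\sigma\big)_{i\le2k}
\]
is Gaussian. Its mean tends to $(u,\dots,u)$ in probability, and by Lemma~\ref{lem:clt} its covariance tends to the identity. So $\P_g(x\in\cS)\to b_kW(u)$ in probability.

Integrate over $|u|\le L$ and let $L\to\infty$. It follows that $\sqrt{2\pi}\,\gamma(\cS)/\tau$ exceeds any given number below $b_k\int W$, with probability tending to one. By~\eqref{eq:flat}, its mean tends to $b_k\int W$. Being nonnegative, it converges to this constant in $L^1$. Now~\eqref{eq:TV} gives $\int|\Pi^{\rm held}-\Pi^{\rm red}|\,\rd\gamma\to0$, which completes the proof.
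\end{proof}

\begin{lemma}\label{lem:elongated}
Under either protocol, $D_n$ is a supermartingale. For every $\delta\in(0,1)$ there is $c_\delta\in(0,1)$, depending only on $\delta$ and $k$, such that
\[
\E[D_{n+1}\mid\cF_n]\le(1-c_\delta)D_n\qquad\text{whenever $V_n$ is $\delta$-elongated.}
\]
\end{lemma}

\begin{proof}
Put $\kappa(x)=\E[(\omega-\E\omega)\one\{\ip{x}{v}>0\}]$. The label of $x$ moves $\E\omega$ by $\kappa(x)/p$ with probability $p$, and by $-\kappa(x)/(1-p)$ otherwise. Hence
\begin{equation}\label{eq:decrement}
D_n-\E[D_{n+1}\mid\cF_n]=\int\frac{|\kappa|^2}{p(1-p)}\,\Pi\,\rd\gamma\ge\int|\kappa|^2\,\Pi\,\rd\gamma ,
\end{equation}
where the integrand is $0$ if $p\in\{0,1\}$. This proves the first claim.

Suppose now that $V$ is $\delta$-elongated. Let $f\perp e$ be a unit top eigenvector of $\Cov X$, and put
\[
U=\ip{f}{X}/\sqrt\lambda,\qquad\Gamma(x)=\E\big[U\one\{\ip{x}{v}>0\}\big].
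\]
Then $\ip{f}{\kappa(x)}=\sqrt\lambda\,\Gamma(x)/\E R$, so $|\kappa|^2\ge\delta\tau^2\Gamma^2$. Since $U$ has mean $0$ and variance $1$, Cauchy--Schwarz gives $\Gamma^2\le p(1-p)$. So $w(p)\ge\Gamma^{2k}$.

We next bound the query density from below. For the held protocol, Markov's inequality shows that $\gamma(\cS)>2Z/w(p(x))$ has probability at most $b_kw(p(x))/2$. This is half of $\P(x\in\cS)$. So~\eqref{eq:Pi} gives $\Pi^{\rm held}\ge b_kw(p)^2/(4Z)$. The same bound is immediate for $\Pi^{\rm red}$. With Lemma~\ref{lem:cone}(ii),
\begin{equation}\label{eq:kappa}
\int|\kappa|^2\,\Pi\,\rd\gamma\ge\frac{b_k\delta\tau}{20}\int\Gamma^{4k+2}\,\rd\gamma .
\end{equation}

It remains to show that $\Gamma$ is not small. Fix $|u|\le1$. Integrating over $g$ first,
\[
\E_g\big[\ip{g}{f}\,\Gamma(u,g)\big]=\E\Big[U^2\,\frac{\sqrt\lambda}{|X|}\,\varphi\Big(\frac{\tau ur}{|X|}\Big)\Big].
\]
By (T4) and Markov's inequality, the event $\{|U|\ge\frac14,\ |X|\le4\sigma,\ |r|\le4\sqrt d\}$ has probability at least $3/8$. On this event $|X|\ge\sqrt\lambda/4\ge\sqrt\delta\,\sigma/4$ and $|\tau ur|\le4\sigma$. The integrand is nonnegative everywhere, so the expectation is at least
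\[
a_\delta:=\frac38\cdot\frac{\sqrt\delta}{64}\,\varphi\Big(\frac{16}{\sqrt\delta}\Big).
\]
By Cauchy--Schwarz and Jensen's inequality, $\E_g\Gamma(u,g)^{4k+2}\ge a_\delta^{4k+2}$. Also $\gamma(|u|\le1)\ge\tau/3$. So the right side of~\eqref{eq:kappa} is at least $b_k\delta a_\delta^{4k+2}\tau^2/60$. We conclude by~\eqref{eq:decrement} and $D\le10\tau^2$.
\end{proof}

\subsection{The information gain}

From now on $d\to\infty$ and $n/d\to\infty$. We set $D_0=1$, and we regard $V_0$ as neither round nor elongated.

\begin{lemma}\label{lem:mostround}
Fix $\delta\in(0,1)$, and let $M_n$ be the number of $j<n$ for which $V_j$ is not $\delta$-round. Then $\E M_n=o(n)$.
\end{lemma}

\begin{proof}
Since $M_n\le n$, it suffices to show that $M_n/n\to0$ in probability. Fix $\eta>0$.

Let $N_n$ be the number of $j<n$ for which $V_j$ is $\delta$-elongated. By Lemma~\ref{lem:elongated}, $D_n(1-c_\delta)^{-N_n}$ is a positive supermartingale started at $1$. So with probability at least $1-\eta$,
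\[
c_\delta N_n\le\log\frac1\eta+\log\frac1{D_n}\le\log\frac1\eta+3+\frac{2H_n}{d-1},
\]
where we used Lemma~\ref{lem:cone}(iii). By Lemma~\ref{lem:channel}(i), the right side is $O(n/d)=o(n)$ with probability tending to one.

By Theorem~\ref{thm:curve}, there is an integer $A$ such that $\E D_{Ad}\le\E[1-q_{Ad}]\le\eta\delta^2$ for large $d$. By the maximal inequality, with probability at least $1-\eta$ we have $\tau_j^2\le D_j\le\delta^2$ for all $j\ge Ad$. On these events $M_n\le N_n+Ad=o(n)$.
\end{proof}

By Lemma~\ref{lem:channel}(ii) with $s=0$,
\[
\E\Big(H_n-\sum_{j<n}\int h(p_j)\,\Pi_j\,\rd\gamma\Big)^2\le2n .
\]
Given $\eta$, take $\delta$ from Lemma~\ref{lem:round}. The sum is then within $\eta n+M_n$ of $I_kn$. As $\eta$ is arbitrary, Lemma~\ref{lem:mostround} gives
\begin{equation}\label{eq:gain}
H_n/n\to I_k\quad\text{in probability.}
\end{equation}

\subsection{From gain to error}

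Fix $\eps\in(0,I_k)$. For unit vectors $\omega,\omega'$ we have $|\omega-\omega'|/\pi\le\angle(\omega,\omega')/\pi\le|\omega-\omega'|/2$. It is therefore enough to bound chordal distances.

\paragraph{Lower bound on the error.} Given $\cF_n$, either estimator is independent of $\theta$. By Lemma~\ref{lem:cone}(iii), the conditional probability that its direction is within $e^{-(I_k+\eps)n/d}$ of $\theta/|\theta|$ is at most
\[
\exp\big(H_n-(I_k+\eps)\,n\,(1-1/d)\big).
\]
By~\eqref{eq:gain}, this tends to $0$ in probability.

\paragraph{Upper bound on the error.} Let $\Delta=e^{-2(I_k-\eps)n/d}$, and let $T$ be the first $j$ with $D_j<\Delta$. We show that $\P(T\ge n)\to0$.

Fix $\eta<1/4$, and take $\delta$ and $c_0$ from Lemma~\ref{lem:round}. Use the side channel with
\[
s=\Lambda^2/\Delta,\qquad\Lambda=7/(c_0\eta).
\]
We have $\angle(\theta,Y_s)\le\pi|G|/(\sqrt s\,|\theta|)$. Given $\cF_j$, the norms $|G|$ and $|\theta|$ are independent $\chi_d$ variables. So
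\[
\frac1\pi\,\E[\angle(\theta,Y_s)\mid\cF_j]\le\frac1{\sqrt s}\sqrt{\frac{d}{d-2}}\le\frac2{\sqrt s}.
\]

Suppose that $j<T$ and that $V_j$ is $\delta$-round. Then $\tau_j\ge\sqrt{\Delta/10}$. The inputs on which $\theta$ and $Y_s$ disagree form a set of $\gamma$-measure $\angle(\theta,Y_s)/\pi$. Given $\cF_j$, this set is independent of $x_{j+1}$. By Lemma~\ref{lem:round},
\[
\P\big(\sign\ip{x_{j+1}}{Y_s}\neq y_{j+1}\mid\cF_j\big)\le\frac{2}{c_0\tau_j\sqrt s}+\eta\le2\eta .
\]
Now $\E[\ell_j(s)\mid\cF_j]$ is the conditional entropy of $y_{j+1}$ given $(x_{j+1},Y_s)$, under $\P(\cdot\mid\cF_j)$. By Fano's inequality it is at most $h(2\eta)$. At all other times it is at most $\log2$. Therefore
\[
\E\big[L_n(s);\,T\ge n\big]\le\E\sum_{j<n}\ell_j(s)\one\{j<T\}\le nh(2\eta)+\E M_n .
\]

We also have $\frac d2\log(1+s)\le(I_k-\eps)n+\frac d2\log(1+\Lambda^2)$ and $\E|Y_s|^2=s(1+s)d$. So Lemma~\ref{lem:channel}(iv) and Lemma~\ref{lem:mostround} give
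\[
\E\big[\big(H_n-(I_k-\eps)n\big)_+\,;\,T\ge n\big]\le nh(2\eta)+o(n).
\]
By~\eqref{eq:gain}, the positive part exceeds $\eps n/2$ with probability tending to one. Hence $\limsup\P(T\ge n)\le2h(2\eta)/\eps$. Letting $\eta\to0$ proves the claim.

By optional stopping, $\E[D_n;\,T<n]\le\Delta$. Combining this with~\eqref{eq:D} and Markov's inequality, the direction of either estimator is within
\[
\sqrt\Delta\,e^{\eps n/d}=e^{-(I_k-2\eps)n/d}
\]
of $\theta/|\theta|$, with probability tending to one. Since $\eps$ is arbitrary, Theorem~\ref{thm:rate} follows. \qed

\subsection{Proof of Corollary~\ref{cor:labels}}

Here $n/d\to\infty$, and Theorem~\ref{thm:rate} gives $\log\err(\hat\theta_n)/\log\eps\to cI_k$ in probability. This proves the first two assertions.

For the last one, consider any algorithm and condition on its internal randomness and on the unlabeled inputs. The posterior of $\theta$ after $n$ labels is again $\gamma(\cdot\mid V_n)$. The proofs of Lemma~\ref{lem:channel}(i) and of the first part of Lemma~\ref{lem:cone}(iii) do not depend on how the queries are chosen. So the probability of reaching error $\eps$ is at most $(\pi\eps)^{d-1}2^n$. This tends to $0$ when $c<1/\log2$. \qed

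\end{document}
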